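\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\vs}{\vspace{2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem*{remk}{Remark}

\begin{document}

\title[Non-regular $5$-tuples]{The non-regular $5$-tuples of non-standard subgroups of groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuple $(H_1,\ldots,H_k)$ of core-free subgroups of a finite group $G$ is regular if $\bigcap_i H_i^{g_i}=1$ for some $g_i\in G$. In her proof of a generalisation of Cameron's base size conjecture, Anagnostopoulou-Merkouri showed that every $6$-tuple of non-standard maximal subgroups of an almost simple group of Lie type is regular. We determine exactly when five subgroups suffice. The exceptions are explicit tuples of parabolic subgroups in groups with socle $E_6(q)$ or $E_7(q)$. As a consequence, we find all the almost simple exceptional groups with regularity number $6$, which was left open in her paper. The proof combines H\"older's inequality and fixed point ratio estimates with constructions in the $27$-dimensional module for $E_6$.
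\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a finite transitive permutation group with point stabiliser $H$. Its \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. When $G$ is almost simple and primitive, the behaviour of this invariant depends on the following distinction.

\begin{deff}
Let $G$ be almost simple with socle $G_0$. A core-free maximal subgroup $H$ is \emph{standard} if $G_0=A_n$ and $H$ is not primitive on $n$ points, or if $G_0$ is classical and $H$ is a subspace subgroup in the sense of \cite[Section 3]{A}. All other core-free maximal subgroups are \emph{non-standard}.
\end{deff}

Liebeck and Shalev \cite{LSh} bounded $b(G,H)$ by an absolute constant for non-standard $H$. Cameron conjectured that the best constant is $7$, and this was proved in \cite{B07,BGS,BLS,BOW}. Burness \cite{B18} later listed the cases with $b(G,H)=6$.

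Anagnostopoulou-Merkouri and Burness \cite{AB} introduced a version of the problem in which the subgroups need not be conjugate. A tuple $\tau=(H_1,\ldots,H_k)$ of core-free subgroups is \emph{regular} if $G$ has a regular orbit on $G/H_1\times\cdots\times G/H_k$. The \emph{regularity number} $R(G)$ is the least $k$ for which all such $k$-tuples are regular. We call $\tau$ \emph{non-standard} if each $H_i$ is non-standard, and $R_{\rm ns}(G)$ is defined in the same way using only these tuples. The main results of \cite{A}, which build on \cite{AB}, can be summarised as follows.

\begin{theorem}[\cite{A}]\label{t:old}
If $G$ is almost simple, then $R_{\rm ns}(G)\leqs 7$, and equality holds only for ${\rm M}_{24}$. In addition, $R_{\rm ns}(G)\leqs 5$ if $G_0$ is classical, and $R(G)\leqs 6$ if $G_0$ is exceptional.
\end{theorem}

The problem of finding the exceptional groups with $R(G)=6$ is left open in \cite{A}. We solve it by determining every non-standard $5$-tuple that fails to be regular. Maximal parabolic subgroups $P_i$ are labelled as in Bourbaki.

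\begin{theorem}\label{t:main}
Let $G$ be an almost simple group of Lie type with socle $G_0$, and let $\tau$ be a non-standard $5$-tuple. Then $\tau$ is non-regular if and only if, up to ordering and conjugacy, one of the following holds:
\begin{itemize}
\item[\rm (i)] $G_0=E_7(q)$ and $\tau=(P_7,P_7,P_7,P_7,H)$ with $H=P_1$ or $P_7$;
\item[\rm (ii)] $G_0=E_6(q)$ and every component of $\tau$ is $P_1$ or $P_6$;
\item[\rm (iii)] $G_0=E_6(q)$ and $\tau=(P_1,P_1,P_6,P_6,P_2)$, where either $q\notin\{2,4\}$, or $q=4$ and $G$ contains ${\rm Inndiag}(G_0)$.
\end{itemize}
\end{theorem}

\begin{corol}\label{c:main}
Let $G$ be an almost simple exceptional group of Lie type.
\begin{itemize}
\item[\rm (i)] $R(G)=6$ if and only if $G_0=E_6(q)$ or $E_7(q)$. Otherwise $R(G)\leqs 5$, with equality if $G_0=E_8(q)$.
\item[\rm (ii)] $R_{\rm ns}(G)=6$ if and only if $G_0=E_7(q)$, or $G_0=E_6(q)$ and $G$ induces no symmetry of the Dynkin diagram.
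\end{itemize}
\end{corol}

\begin{remk}
We make some comments on these statements.
\begin{itemize}
\item[(a)] For tuples of pairwise conjugate subgroups, Theorem \ref{t:main} is due to Burness \cite{B18}. For classical groups it is part of Theorem \ref{t:old}.
\item[(b)] The obstruction in parts (i) and (ii) of Theorem \ref{t:main} is a root subgroup of the ambient algebraic group. In (iii) it is a one-dimensional torus, which accounts for the conditions on $q$.
\item[(c)] If $G_0=E_6(q)$ and $G$ induces the diagram symmetry, then $R_{\rm ns}(G)\leqs 5<R(G)$. So the equality $R_{\rm ns}(G)=R(G)$ in \cite[Theorem 3(iv)]{A} needs to be amended in this case.
\item[(d)] The alternating and sporadic groups are treated in \cite{AB}, so all the almost simple groups with $R_{\rm ns}(G)\geqs 6$ are now known. We do not determine the exact value of $R(G)$ for the exceptional families not named in Corollary \ref{c:main}.
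\end{itemize}
\end{remk}

Let us outline the proof. The argument in \cite{A} uses, for each element, its largest fixed point ratio over all primitive actions. This loses too much for $5$-tuples. Instead we use H\"older's inequality, which lets us treat the components of $\tau$ one at a time. The idea of reducing mixed tuples to conjugate ones by such an inequality appears in work of Burness and Wang \cite{BW} on classical groups, where all the components carry the same exponent. Here it is essential to allow different exponents.

The exponents for the parabolic and the largest non-parabolic subgroups are taken from \cite{BLS,B18}, whose proofs are partly computational. We show that every other relevant maximal subgroup of $E_6(q)$ and $E_7(q)$ admits the exponent $3$. This leaves a short list of tuples, for which we construct points with trivial stabiliser over every finite field. Non-regularity is proved by passing to generic stabilisers in the algebraic group, a method due to Burness, Guralnick and Saxl \cite{BGS2}.

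\vs

\noindent\textbf{Organisation.} Section \ref{s:prel} contains preliminaries. Fixed point ratios for non-parabolic and parabolic actions are estimated in Sections \ref{s:nonpar} and \ref{s:par}. We construct regular orbits in Section \ref{s:con}, establish non-regularity in Section \ref{s:non}, and finish the proofs in Section \ref{s:proof}.

\vs

\noindent\textbf{Notation.} From now on, $G$ is almost simple with exceptional socle $G_0$ over $\F$, where $q=p^f$ and $p$ is prime. We regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical. We write $\mathcal M_G$ for the set of core-free maximal subgroups, and $\tilde G={\rm Inndiag}(G_0)=\bar G_\sigma$, where $\bar G$ is adjoint of rank $l$ with Weyl group $W$. The number of elements of order $r$ in a group $X$ is $i_r(X)$.

\section{Preliminaries}\label{s:prel}

\subsection{Probabilistic methods}

If $G=G_0H$, then the proportion of points of $G/H$ fixed by $x$ is $\fpr(x,G/H)=|x^{G_0}\cap H|/|x^{G_0}|$. Put
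\[
S_c(G,H)=\sum_{\la x\ra}\fpr(x,G/H)^c,
\]
where the sum is over the subgroups of prime order in $G$.

\begin{lem}\label{l:holder}
Let $H_1,\ldots,H_k$ be core-free subgroups of $G$, put $G_j=G_0H_j$, and let $c_j\geqs1$ satisfy $\sum_j 1/c_j\geqs 1$. For uniformly random $g_j\in G_0$, the probability that $\bigcap_j H_j^{g_j}\ne1$ is at most
\[
\sum_{\la x\ra}\ \prod_j\fpr(x,G_j/H_j)\leqs\prod_j S_{c_j}(G_j,H_j)^{1/c_j},
\]
where $\la x\ra$ runs over the subgroups of prime order in $\bigcap_jG_j$. The displayed inequality also holds if every sum is restricted to a given set of subgroups.
\end{lem}

\begin{proof}
The first bound is the union bound, as in \cite{LSh} and \cite[Lemma 2.1]{AB}. The second follows from H\"older's inequality, since $\ell^c$-norms decrease as $c$ increases.
\end{proof}

For $G_0=E_7(q)$, and for $G_0=E_6(q)$ when $G$ induces no diagram symmetry, we divide $\mathcal M_G$ into four collections and assign an exponent $c(H)$ as in Table \ref{tab:c}. Here $\sF$ denotes a subgroup of type $F_4(q)$, and $\sN$ a subgroup of type $(E_6^{\pm}(q)\times(q\mp1)).2$. For all other exceptional groups $G$ we put $c(H)=5$.

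\begin{table}[ht]
\[
\begin{array}{lllll}\hline
&\text{minuscule}&\text{large}&\text{intermediate}&\text{small}\\ \hline
E_6(q)&P_1,\,P_6&P_2,\,\sF&P_3,\,P_4,\,P_5&\text{all others}\\
E_7(q)&P_7&P_1,\,\sN&P_2,\ldots,P_6&\text{all others}\\
c(H)&6&5&4&3\\ \hline
\end{array}
\]
\caption{The exponents $c(H)$.}\label{tab:c}
\end{table}

\begin{prop}[\cite{BLS,B18}]\label{p:known}
Let $G_0$ be $F_4(q)$, $E_6^{\pm}(q)$, $E_7(q)$ or $E_8(q)$, and suppose that $H\in\mathcal M_G$ is not small. Exclude the minuscule subgroups when $G_0=E_6(2)$, and the non-parabolic subgroups when $G_0=F_4(2)$. Then $S_{c(H)}(G,H)<1$.
\end{prop}

These are the inequalities by which the bounds on base sizes are obtained in the proofs of \cite[Theorems 3 and 4]{BLS} and \cite[Theorem 1]{B18}. The sums there run over elements of prime order, so they are at least as large as ours. Some small groups are handled in those papers by computing a base directly, so we give a separate argument for the remaining socles.

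We will use the following bound from \cite[Proposition 1.3]{LLS}. If $X$ is simple of Lie type over $\F$ and is not a Suzuki or Ree group, and its algebraic group has dimension $n$ and $N$ positive roots, then
\begin{equation}\label{e:ir}
i_r({\rm Aut}(X))\leqs 2(q+1)q^{\,n-2N/r-1}\qquad(r=2,3).
\end{equation}

\begin{prop}\label{p:low}
Let $H\in\mathcal M_G$. Then $S_5(G,H)<1$ if $G_0$ has type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, ${}^3D_4$ or $G_2$, and also if $G_0=F_4(2)$ and $H$ is non-parabolic.
\end{prop}

\begin{proof}
The maximal subgroups are listed in \cite{Atlas,Wil}; put $H_0=H\cap G_0$. Let $m$ be the largest fixed point ratio of a nontrivial element, and let $s=S_1(G,H)$ be the number of subgroups of prime order in $H$. Let $\rho$ be the rank of $G$ on $G/H$, and put $\Theta=\sum_{x\in G}\fpr(x,G/H)^2=\rho|G|/|G:H|^2$. Then $S_5(G,H)$ is at most each of
\[
{\rm (a)}\ \ m^4s,\qquad {\rm (b)}\ \ m^3\Theta,\qquad {\rm (c)}\ \ \tfrac12\left(m^3\Theta+m^5i_2(G)\right).
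\]
For the five families in the order stated, \cite[Theorem 1]{LLS} shows that $1/m$ is at least
\[
\frac{q^2+1}{q^{2/3}+1},\qquad q^2-q+1,\qquad q^4,\qquad q^4-q^2+1,\qquad q^2-q+1,
\]
except that $1/m\geqs 52/7$ for $G_2(4)$.

For ${}^2B_2(q)$ and ${}^2G_2(q)$ we have $|H|<fq^3$ and $|H|<fq^4$ respectively, and (a) suffices. For ${}^2F_4(q)'$ we use (a) if $q=2$, when $|H|\leqs22464$, or if $q\geqs8$ and $H$ is non-parabolic, when $|H|\leqs 2fq^{10}$. Otherwise $\Theta\leqs5fq^6$ and (b) suffices.

Let $G_0={}^3D_4(q)$. If $H$ is non-parabolic, then $s\leqs3fq^{14}$, and for $q=2$ we have $s\leqs(|H|+|H_0|)/2\leqs24192$. So (a) suffices. If $H$ is parabolic, then $\rho=4$ and $\Theta\leqs12fq^{10}$, so (c) and \eqref{e:ir} suffice for $q\geqs3$. For $q=2$ we use (c) with $\Theta<3782$ and $i_2(G)=69615$.

Let $G_0=G_2(q)$ with $q\ne4$. If $H$ is parabolic, or if $H_0={\rm SL}_3^\pm(q).2$ (so $\rho\leqs q+3$, see \cite{LPS}), then $\Theta\leqs4fq^4$ and (b) suffices. Otherwise we use (a). For $q\geqs5$ we have $|H|\leqs q^7|{\rm Out}(G_0)|$. For $q=3$, either $|H|<7^4$, or $|H|\leqs3024$ and $i_2(H)<|H|/2$, in which case $s\leqs 2268$.

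Let $G_0=G_2(4)$. If $H_0$ is ${\rm U}_3(3).2$, $A_5\times A_5$ or ${\rm L}_2(13)$, then $s<2200$ and (a) suffices. The other five permutation characters are given in \cite{Atlas}. Unless $H_0={\rm J}_2$, they give $m\leqs1/13$ and $\Theta<1100$, so (b) suffices. If $H_0={\rm J}_2$, then the classes of sizes $4095$, $65520$, $4160$ and $20800$ in $G_0.2$ fix $32$, $16$, $56$ and $36$ of the $416$ points, and contribute less than $0.31$. Other elements of prime order fix at most $6$ points, and contribute at most $|H|(6/416)^4<0.06$.

Finally, let $G_0=F_4(2)$. By \cite[Section 8]{A}, the fixed point ratio is at most $1/13$ on the $2\cdot69615$ root elements, $0.012$ on the class $A_1\tilde A_1$ (fewer than $3.6\cdot10^8$ elements), $2^{-6}$ on the outer involutions (fewer than $10^8$), $0.006$ on the two smallest classes of order $3$ (fewer than $1.6\cdot10^9$), and $1/2496$ on the other elements of odd prime order. These contribute less than $0.62$ in total. The remaining class of involutions has size $4385745$ and meets ${\rm Sp}_8(2)$ in the $80325$ involutions of types $c_2$ and $a_4$. Hence it meets $\Omega_8^+(2).S_3$ only inside $\Omega_8^+(2)$. The latter group, and every other $H_0$, has at most $69615$ involutions. So this class contributes less than $0.01$.
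\end{proof}

\subsection{Subgroup structure}

For the rest of this section, $\bar G=E_6$ or $E_7$, $\sigma$ is split, and $G$ induces no diagram symmetry. The next lemma is read off from the classifications in \cite{Cr,Cr2}.

\begin{lem}\label{l:subs}
If $H\in\mathcal M_G$ is small, then one of the following holds:
\begin{itemize}
\item[\rm (a)] $H=N_G(\bar H)$, where $\bar H$ is one of
\[
\begin{array}{ll}
A_1A_5,\ C_4\ (p\ne2),\ D_4T_2.S_3,\ A_2^3.S_3,\ A_2G_2&(\bar G=E_6),\\
A_1D_6,\ A_7.2,\ A_1F_4,\ A_2A_5.2,\ A_1^3D_4.S_3,\ G_2C_3&(\bar G=E_7);
\end{array}
\]
\item[\rm (b)] $H=N_G(\bar G_{\sigma_0})$, where $\sigma_0^k=\sigma$ for a prime $k$;
\item[\rm (c)] $|H\cap\tilde G|$ is at most $q^{14}$ for $E_6$ or $q^{33}$ for $E_7$, or else $G=E_6(2)$ and $H=7^3.3^{1+2}.{\rm SL}_2(3)$.
\end{itemize}
\end{lem}

\subsection{Conjugacy classes}

Let $X$ be a connected $\sigma$-stable group whose reductive quotient has a centre of dimension $z$ and semisimple rank $s$. The order formulae give
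\begin{equation}\label{e:order}
(1-q^{-1})^z(1-q^{-2})^s\leqs|X_\sigma|q^{-\dim X}\leqs(1+q^{-1})^z.
\end{equation}
By the Lang--Steinberg theorem, a $\sigma$-stable class $D$ in a semisimple group therefore satisfies
\begin{equation}\label{e:class}
|D_\sigma|\leqs(1-q^{-1})^{-z}(1-q^{-2})^{-s}q^{\dim D},
\end{equation}
where $z$ and $s$ now refer to the connected centraliser.

If $D$ is a $\sigma$-stable semisimple class in a connected reductive group with maximal torus $T$, then also
\begin{equation}\label{e:euler}
|D_\sigma|\leqs|D\cap T|\,q^{\dim D}.
\end{equation}
Indeed, for $x\in D\cap T$, the $\ell$-adic cohomology of $D$ consists of the invariants of the stabiliser of $x$ in the coinvariant algebra of the Weyl group. It has total dimension $|D\cap T|$, and \eqref{e:euler} follows from the trace formula.

Let $x\in\tilde G$ have prime order and put $d=\dim x^{\bar G}$. The root elements have $d=22$ in $E_6$ and $d=34$ in $E_7$. The next smallest classes are $2A_1$ and $D_5T_1$ ($d=32$) in $E_6$, after which $d\geqs40$. In $E_7$ they are $2A_1$ ($d=52$) and $(3A_1)''$, $E_6T_1$ ($d=54$), after which $d\geqs64$.

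\begin{lem}\label{l:size}
Suppose that $q\geqs3$. Then $|x^{G_0}|>q^d/25$. Moreover:
\begin{itemize}
\item[\rm (i)] If $x$ is semisimple, and its centraliser has $a$ components and a connected centre of dimension $z$ in its identity component, then $|x^{G_0}|>0.88\,a^{-1}(3/4)^zq^d$.
\item[\rm (ii)] Root elements satisfy $|x^{G_0}|>q^d$. All other elements satisfy $|x^{G_0}|>q^{32}$ in $E_6$ and $|x^{G_0}|>q^{52}$ in $E_7$. For $(3A_1)''$ we have $|x^{G_0}|>0.49q^{54}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|\tilde G|>0.88q^{\dim\bar G}$, and $x^{G_0}=x^{\tilde G}$ when $x$ is semisimple. So \eqref{e:order} gives (i), where $a\leqs3$ for $E_6$ and $a\leqs2$ for $E_7$. By \cite[Chapter 22]{LS}, a unipotent centraliser in the simply connected group has at most $12$ components and $z\leqs2$. This gives the general bound. Part (ii) follows from the centraliser orders of the classes listed above.
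\end{proof}

\subsection{The $27$-dimensional module}\label{ss:27}

We recall some standard facts; see \cite{Asch}. Let $V=\F^6$, with basis $e_i$ and dual basis $f_i$. Put $J=V\oplus V\oplus\Lambda^2V^*$, with basis $a_i=(e_i,0,0)$, $b_i=(0,e_i,0)$ and $c_{ij}=f_i\wedge f_j$. Let $\Gamma$ be the group of semilinear similarities of Dickson's cubic form
\[
\Delta(v,w,\omega)={\rm Pf}(\omega)+\omega(v,w).
\]
Then $\Gamma/\F^\times$ is generated by the inner, diagonal and field automorphisms of $E_6(q)$. A linear element maps into $E_6(q)$ if and only if it multiplies $\Delta$ by a cube.

The gradient of $\Delta$ is a quadratic map $z\mapsto z^\#$ from $J$ to $J^*$, and there is a similar map from $J^*$ to $J$. A nonzero vector $z$ has \emph{rank} $1$ if $z^\#=0$, rank $3$ if $\Delta(z)\neq0$, and rank $2$ otherwise. A rank $1$ vector $\xi\in J^*$ determines a $10$-space $Q_\xi\subset J$ having the same stabiliser as $\la\xi\ra$.

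Write $\bar v$ for the weight of a basis vector $v$. These weights have squared length $4/3$. Two of them have inner product $-2/3$ if they occur in a common monomial of $\Delta$, and $1/3$ otherwise. The roots are
\[
\bar a_i-\bar a_j,\qquad \pm\delta=\pm(\bar a_i-\bar b_i),\qquad\pm\beta_{ijk}=\pm(\bar c_{jk}-\bar a_i),
\]
where $\beta_{ijk}$ is symmetric in its three distinct indices. Writing $S^\perp$ for the set of roots orthogonal to $S$, we fix the Levi subsystems
\[
D_5=\bar c_{56}^{\,\perp},\quad D_4=\{\bar a_5,\bar b_6,\bar c_{56}\}^\perp,\quad A_{n-1}=\{\bar a_i-\bar a_j: i\ne j,\ i,j\leqs n\},\quad A_2A_1=A_2\cup\{\pm\delta\}.
\]
Levi subsystems of $E_6$ of the same type are conjugate under the Weyl group.

Under $D_5$ we have $J=\la c_{56}\ra\oplus J_{16}\oplus J_{10}$, where
\[
J_{16}=\la a_i,b_i,c_{i5},c_{i6}:i\leqs4\ra,\qquad J_{10}=Q_{c_{56}^*}=\la a_5,a_6,b_5,b_6,c_{ij}:i,j\leqs4\ra
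\]
are a half-spin module and the orthogonal module. Every vector in $c_{56}+J_{16}$ is congruent modulo $J_{10}$ to a vector of rank $1$.

The fixed space of $A_2$ is spanned by the entries of
\[
(m_{ij})=\begin{pmatrix}a_5&a_6&a_4\\ b_5&b_6&b_4\\ c_{64}&c_{45}&c_{56}\end{pmatrix}.
\]
We identify it with the space of $3\times3$ matrices, on which $\Delta$ is the determinant. We have $\bar m_{ij}=\rho_i+\rho_j'$ with $\sum\rho_i=\sum\rho'_j=0$, and $(\rho_i,\bar m_{kk})=(\rho_i',\bar m_{kk})$. Under $D_4$ we have
\[
J=\la m_{11}\ra\oplus\la m_{22}\ra\oplus\la m_{33}\ra\oplus O_{12}\oplus O_{13}\oplus O_{23},
\]
where the $O_{ij}$ are the three $8$-dimensional modules and $m_{ij},m_{ji}\in O_{ij}$. Also $Q_{m_{ii}^*}=\la m_{jj},m_{kk}\ra\oplus O_{jk}$ when $\{i,j,k\}=\{1,2,3\}$.

\section{Fixed point ratios for non-parabolic actions}\label{s:nonpar}

In this section, $P\in\mathcal M_G$ is minuscule and $H\in\mathcal M_G$ is small. Let $\mathcal X$ be the set of elements of prime order lying in some conjugate of $P$, and put
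\[
\Sigma=\sum_{x\in\mathcal X}\fpr(x,G/H)^3 .
\]

\begin{prop}\label{p:small}
We have $\Sigma<1$. If $G_0=E_6(2)$, then $\Sigma<0.1$.
\end{prop}

We will constantly use the following observation from \cite{BLS}. If a union of $G_0$-classes, each of size at least $B$, meets $H$ in at most $A$ elements, then it contributes at most $A^3/B^2$ to $\Sigma$. Put $e=0$ if $\bar G=E_6$, and $e=3$ if $\bar G=E_7$.

\begin{lem}\label{l:half}
Let $\bar H$ be as in Lemma \ref{l:subs}(a). Let $x\in\bar H^0$ have prime order, and put $d=\dim x^{\bar G}$ and $d_H=\dim x^{\bar H}$. Then $d_H\leqs d/2+e$. If $\bar H=A_7.2$, then $d_H\leqs d/2$ for every $x\in\bar H$ of prime order.
\end{lem}

\begin{proof}
First let $\bar H^0$ be $A_1A_5$, $C_4$, $A_1D_6$ or $A_7$. Then $\bar H$ has finitely many orbits on the flag variety $\mathcal B$ of $\bar G$ by \cite{KR}. Put $C=x^{\bar G}$ and $N=\dim\mathcal B$. The fixed points of $x$ on $\mathcal B$ form a variety of dimension $N-d/2$, so the set of pairs $(y,b)\in(C\cap\bar H)\times\mathcal B$ with $yb=b$ has dimension at least $d_H+N-d/2$. The intersection of $C$ with a Borel subgroup has finite image modulo the unipotent radical, so $C\cap\bar H_b$ has codimension at least ${\rm rank}\,\bar H_b$ in $\bar H_b$. Counting pairs over each orbit gives
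\[
d_H\leqs d/2+\dim\bar H-N-\min_b{\rm rank}\,\bar H_b .
\]
Here $\dim\bar H-N=2,0,6,0$ respectively, which proves the last assertion.

In characteristic other than $2$, $\bar H^0$ is the connected centraliser of an involution $\theta$, and the symmetric space has rank $4,6,4,7$ respectively. Every Borel subgroup contains a $\theta$-stable maximal torus \cite{Sp}, so ${\rm rank}\,\bar H_b\geqs2,0,3,0$ and the inequality follows. For semisimple $x$ it is a statement about root data, so it also holds when $p=2$. The case $\bar H^0=A_1^3D_4<A_1D_6$ follows.

Now let $x$ be semisimple in one of the other subgroups. Then $d'=d-d_H$ is the number of weights of ${\rm Lie}(\bar G)/{\rm Lie}(\bar H)$ that are nontrivial on $x$.

If $\bar H^0$ is $D_4T_2$, $A_2^3$ or $A_2A_5$, then each root of $\bar H$ is the sum of at least $6$, $9$ or $12$ unordered pairs of roots outside $\bar H$. Each root outside $\bar H$ occurs in $6$, $6$ or $10$ such pairs. If a sum is nontrivial on $x$ then so is a summand, whence $d_H\leqs d'$.

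Let $\bar H=A_1F_4$, so the quotient has the weights of $3\otimes26$. Let $\alpha$ be a root of $A_1$, and suppose that $s$ short roots of $F_4$ are nontrivial on $x$. The same double count shows that at most $2s$ long roots are nontrivial on $x$. If $\alpha(x)=1$, then $d_H\leqs3s=d'$. If $\alpha(x)\ne\pm1$, then $d'\geqs52>d_H$. If $\alpha(x)=-1$, then $x$ is an involution and $d_H\leqs30\leqs d/2+3$. This last bound also holds for all semisimple elements of $G_2C_3$.

For $A_2G_2$ we have $d_H\leqs18$, so we may assume that $d=32$. Then every root takes a value in $\{1,t^{\pm1}\}$ on $x$, for some $t$. A root string of length four shows that $x$ is not regular in $G_2$, so $d_H\leqs16$.

In the remaining cases $x$ is unipotent, and the inequality is read off from the fusion of unipotent classes determined by Lawther \cite{La}.
\end{proof}

We record two further facts about the subgroups in Lemma \ref{l:subs}(a). First, let $C$ be a semisimple class of elements of prime order, whose centraliser has root system $\Psi$ and $a$ components. Put $w=|W:W(\Psi)|$. Then $C$ meets a maximal torus in $w/a$ points, so \eqref{e:euler} and Lemma \ref{l:half} give
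\begin{equation}\label{e:ss}
|C\cap\bar H^0_\sigma|\leqs (w/a)\,q^{d/2+e}.
\end{equation}

Secondly, a root element has a commutator space of dimension $6$ (for $E_6$) or $12$ (for $E_7$) on the minimal module. An element of $\bar H\setminus\bar H^0$ moves a direct summand of dimension at least $9$ or $16$ to another summand, so it is not a root element. The root elements in $\bar H^0$ are root elements of its simple factors \cite{La}. So $H$ contains fewer than $2q^{10}$ or $2q^{18}$ of them, and they contribute less than $8q^{-14}$.

\begin{lem}\label{l:field}
Field automorphisms contribute less than $0.02$ to $\Sigma$.
\end{lem}

\begin{proof}
Let $x\in H$ be a field automorphism of prime order $r$. Put $n=\dim\bar G$ and $y=q^{1-1/r}\geqs2^{r-1}$, so $|x^{G_0}|\geqs y^n/3$. Let $A$ be the number of elements of order $r$ in $H\cap\tilde Gx$.

In case (a) of Lemma \ref{l:subs}, those lying in one coset of $\bar H^0_\sigma$ are $\bar H^0_\sigma$-conjugate by the Lang--Steinberg theorem. So \eqref{e:order} gives $A\leqs6(5/2)^ly^{m}$, where $m=38$ for $E_6$ and $m=69$ for $E_7$. The same bound is trivial in case (c). In case (b) we have $A\leqs2y^{n/2}$, by the same argument if $r\ne k$ and trivially if $r=k>2$. If $r=k=2$, then \eqref{e:ir} gives $A\leqs4y^{42}$ or $4y^{70}$.

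In every case $9A^3y^{-2n}\leqs0.01(2/y)^{30}$. There are $r-1$ cosets to consider for each $r$, and summing gives the result.
\end{proof}

\begin{lem}\label{l:q3}
Proposition \ref{p:small} holds for $q\geqs3$.
\end{lem}

\begin{proof}
By Lemma \ref{l:field}, it is enough to show that $\tilde G$ contributes less than $0.98$. All the bounds below decrease with $q$.

\vs

\noindent\textbf{Case 1.} \emph{$H$ is as in Lemma \ref{l:subs}(c).} For $E_6$ the contribution is at most $q^{42-44}$. For $E_7$ there are fewer than $1.02q^{34}$ root elements, and they have fixed point ratio at most $2q^{-12}$ by \cite[Theorem 2]{LLS}. So the contribution is at most $8.16q^{-2}+q^{99-104}<0.92$.

\vs

\noindent\textbf{Case 2.} \emph{$H$ is as in Lemma \ref{l:subs}(b).} Write $q=q_0^k$. There are $q_0^l$ semisimple $\sigma_0$-stable classes \cite[14.8]{St}, and at most $45$ nontrivial unipotent classes. By \eqref{e:class}, a class of dimension $d$ meets $H$ in at most $2^lq_0^d$ elements. By Lemma \ref{l:size}, the contribution for $E_6$ is at most
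\[
2^{18}\left(q_0^{-22}+(q_0^6+45)\max\{q_0^{-32},625q_0^{-40}\}\right)<0.1.
\]
For $E_7$ it is at most $2^{21}\left(q_0^{-34}+625(q_0^7+45)q_0^{-52}\right)<0.1$.

\vs

\noindent\textbf{Case 3.} \emph{$H$ is as in Lemma \ref{l:subs}(a).} Let $\Sigma_0$ and $\Sigma_1$ be the sums obtained on replacing $H$ by $\bar H^0$ and by $\bar H\setminus\bar H^0$ in the expression $|x^{G_0}\cap H|/|x^{G_0}|$. We claim that $\Sigma_0<0.6$ and $\Sigma_1<0.0022$. By Minkowski's inequality, $\tilde G$ then contributes at most $(\Sigma_0^{1/3}+\Sigma_1^{1/3})^3<0.93$.

Consider the semisimple part of $\Sigma_0$. By \eqref{e:ss} and Lemma \ref{l:size}(i), one class contributes at most $0.88^{-2}(4/3)^{2z}w^3q^{3e-d/2}$. There are $q^l$ classes in all, and at most $2q$ of any given type with $z\leqs1$. This gives the bounds in Table \ref{tab:ss}. In its last two rows we use the fact that a simply laced root system with at least $30$ roots has rank at least $5$ and a Weyl group of order at least $720$, and that the corresponding numbers for $20$ roots are $4$ and $120$.

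\begin{table}[ht]
{\small
\[
\begin{array}{lllll}\hline
\bar G&(d,w)&z\leqs&\text{classes}&\text{total}\\ \hline
E_6&(32,27),\,(40,36),\,(42,72)&1&2q\text{ each}&0.013\\
&(48,270),\,(50,216),\,(52,432),\,(54,240),\,(58,720),\,(58,1080)&2&q^6&0.21\\
E_7&(54,56),\,(64,63),\,(66,126),\,(70,72)&1&2q\text{ each}&0.012\\
&84\leqs d\leqs96,\ w\leqs4032&2&q^7&0.11\\
&98\leqs d\leqs106,\ w\leqs24192&3&q^7&0.02\\ \hline
\end{array}
\]}
\caption{Upper bounds for the semisimple contributions to $\Sigma_0$.}\label{tab:ss}
\end{table}

The remaining semisimple classes have $a=1$, with $d\geqs60$ for $E_6$ and $d\geqs108$ for $E_7$. Since $|\bar H^0_\sigma|$ is at most $q^{38}$ or $q^{69}$, they contribute less than $0.057$ or $0.004$. So the semisimple part is less than $0.28$ for $E_6$ and $0.146$ for $E_7$.

Next consider unipotent elements other than root elements, and apply \eqref{e:class} to the derived group of $\bar H^0$, with $z+s\leqs l-1$. For $E_6$ there are at most $27$ classes of order $p$, and $z\leqs3$. For $E_7$ there are at most $96$ classes and $z\leqs2$, except that $A_2A_5$ has at most $33$ classes and $z\leqs3$. So the constants in \eqref{e:class}, summed over these classes, are less than $116$ and $346$ respectively. By Lemmas \ref{l:size} and \ref{l:half}, the contributions are at most
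\[
116^3\max\{q^{-16},625q^{-20}\}<0.28,\qquad 346^3\max\{q^{-17},0.49^{-2}q^{-18},625q^{-23}\}<0.45 .
\]
Hence $\Sigma_0<0.6$.

The elements counted in $\Sigma_1$ have order $2$ or $3$. We bound their number by letting them act on a simple factor and using \eqref{e:ir}; for $A_2^3.S_3$ we count directly. For $E_6$ there are at most $5q^{18}$ involutions and $5q^{22}$ elements of order $3$. The latter cyclically permute three $9$-dimensional summands of $J$, which forces $d\geqs48$. Therefore
\[
\Sigma_1\leqs125\left(q^{54-64}+625q^{66-96}\right)<0.0022 .
\]
For $E_7$ there are at most $3q^{29}$ such elements, apart from the involutions in $A_7.2$ with $d_H=35$. These number at most $6q^{35}$, and they have $d\geqs70$ by Lemma \ref{l:half}. So $\Sigma_1<10^{-6}$.
\end{proof}

\begin{lem}\label{l:q2}
Proposition \ref{p:small} holds for $q=2$.
\end{lem}

\begin{proof}
Let $G=E_6(2)$, whose classes are given in \cite[Table 9]{BLS} and \cite[Chapter 22]{LS}. Every small subgroup contains at most $2^{11}$ root elements and satisfies
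\[
i_2(H)<1.5\cdot10^6,\qquad i_3(H)<2^{26},\qquad|H|<2^{37}.
\]
For $S_3\times{\rm L}_6(2)$ this follows from $i_2({\rm L}_6(2))=373023$ and $i_3({\rm L}_6(2))=19109888$. For $(7\times{}^3D_4(2)).3$ it follows from \eqref{e:ir}. The other small subgroups have order less than $2^{26}$ and fewer than $10^5$ involutions. The non-root classes in $\mathcal X$ have sizes greater than $8.8\cdot10^9$, $3.5\cdot10^{12}$ and $10^{18}$, for elements of order $2$, $3$ and at least $5$. So $\Sigma<2^{-11}+0.044+0.025+0.003<0.1$.

Let $G=E_7(2)$, whose maximal subgroups and semisimple classes are listed in \cite{BBR}. In case (c) of Lemma \ref{l:subs}, root elements have fixed point ratio at most $2^{-12}$ by the proof of \cite[Lemma 3.2]{B18}, and so $\Sigma<0.28+2^{99-104}$. Otherwise $H$ is $S_3\times\Omega_{12}^+(2)$ or ${\rm L}_8^\pm(2).2$, or else $|H|<2^{44}$ and $i_2(H)<2^{32}$. By \eqref{e:ir}, we always have $i_2(H)<2^{40}$ and $i_3(H)<2^{50}$.

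In the groups just named, an involution with $d\leqs54$ has $d_H\leqs30$ by Lemma \ref{l:half}, and adding up the sizes of these classes gives fewer than $2^{33}$ elements. So involutions contribute at most $2^{-11}+2^{99-104}+2^{120-128}<0.04$.

The elements of order $3$ and type $E_6T_1$ do not lie in $\mathcal X$. Indeed, they fix only a $2$-space in the $56$-dimensional module, whereas those in the Levi subgroup $E_6(2)$ fix a space of dimension at least $20$. The class of type $D_6T_1$ has size greater than $5.3\cdot10^{19}$. It meets $H$ in fewer than $126\cdot2^{36}+2^{31}$ elements by \eqref{e:ss} and \eqref{e:ir}, so it contributes less than $0.25$. The other classes of order $3$ have size greater than $2^{83}$ and contribute less than $2^{-16}$.

The elements of $H$ of prime order at least $5$ lie in a subgroup of order at most $|\Omega_{12}^+(2)|<5.1\cdot10^{19}$. The class with centraliser $7\times{\rm L}_6(2)$ has size greater than $5.6\cdot10^{28}$ and meets $H$ in at most $4032\cdot2^{51}$ elements, so it contributes less than $0.25$. The other classes have size greater than $1.3\cdot10^{30}$ and contribute less than $0.08$. Thus $\Sigma<0.7$.
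\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Combine Lemmas \ref{l:q3} and \ref{l:q2}.
\end{proof}

\section{Fixed point ratios for parabolic actions}\label{s:par}

For $G=E_6(2)$ we have $S_6(G,P_1)>1$, so this group needs a little more information.

\begin{lem}\label{l:e62}
Let $G=E_6(2)$, which has $5081895$ root elements.
\begin{itemize}
\item[\rm (i)] The numbers of root elements in $P_1$, $P_2$, $P_3$, $P_4$ and $F_4(2)$ are $381735$, $127783$, $66343$, $29479$ and $69615$.
\item[\rm (ii)] Root elements contribute less than $0.92$ to $S_6(G,P_1)$, and all other elements contribute less than $0.38$.
\end{itemize}
\end{lem}

\begin{proof}
By the Bruhat decomposition of the variety of root subgroups, a standard parabolic subgroup with Levi subsystem $\Psi$ contains
\[
\sum_{\alpha>0}2^{11-{\rm ht}(\alpha)}+\sum_{\alpha\in\Psi^+}2^{10+{\rm ht}(\alpha)}
\]
root elements. Those in $F_4(2)$ are its long root elements. This proves (i).

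For (ii), identify $G/P_1$ with the $139503$ vectors of rank $1$ in $J$. Every class in $\mathcal X$ meets the Levi subgroup $\Omega_{10}^+(2)$. Sort the vectors by their component in $J_{10}$. Those with zero component are $c_{56}$ and two vectors for each pure spinor in $J_{16}$. Those with component $w\ne0$ exist only when $w$ is singular, and they are parametrised by a half-spin module $O_w$ of $w^\perp/w$. So $x\in\Omega_{10}^+(2)$ fixes
\[
1+2s+\sum_{xw=w}|C_{O_w}(x)|
\]
points, where $s$ is the number of pure spinors fixed by $x$.

The three classes of involutions in $G$ are represented by the orthogonal types $a_2$, $c_2$ and $c_4$. For these, $s=375$, $s=135$ and $s\leqs63$, and the sums over $w$ are $3\cdot2^8+140\cdot2^6$, $2^8+126\cdot2^4$ and $2^6+30\cdot2^4$.

An element of order $3$ with centraliser $3\times{\rm L}_6(2)$ fixes the $651$ points of a Grassmannian. The other elements of order $3$ fix $1+119$ or $21$ points. Those of order $5$ or $7$ in $\mathcal X$ fix $1+35$ or $7^2$ points, and those of order $17$ or $31$ fix at most $3$. The result follows from Table \ref{tab:e62}.
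\end{proof}

\begin{table}[ht]
{\small
\[
\begin{array}{llllllll}\hline
\text{order}&2&2&2&3&3&5,7&17,31\\ \hline
\text{subgroups}&5081895&8.83\cdot10^9&1.6\cdot10^{12}&1.8\cdot10^{12}&10^{16}&10^{18}&|G|\\
\text{fixed points}&10479&2543&671&651&120&49&3\\
\text{contribution}&0.914&0.325&0.020&0.019&0.005&0.002&0.001\\ \hline
\end{array}
\]}
\caption{Upper bounds for the action of $E_6(2)$ on the cosets of $P_1$.}\label{tab:e62}
\end{table}

\begin{prop}\label{p:reduce}
Let $G$ be any almost simple exceptional group, and let $H_1,\ldots,H_5\in\mathcal M_G$. If $\sum_j1/c(H_j)\geqs1$, then $(H_1,\ldots,H_5)$ is regular.
\end{prop}

\begin{proof}
Let $a$ be the number of minuscule components. For a small subgroup $H$, the proofs in \cite{BLS,B18} give $S_5(G,H)<1$, just as for the other non-parabolic subgroups in Proposition \ref{p:known}. So if $a=0$, we can apply Lemma \ref{l:holder} with all exponents equal to $5$, using Propositions \ref{p:known} and \ref{p:low}.

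If $a\geqs1$, then only elements of $\mathcal X$ contribute to the first sum in Lemma \ref{l:holder}. The result follows from Propositions \ref{p:known} and \ref{p:small}, unless $G=E_6(2)$.

Let $G=E_6(2)$, and note that $a\leqs4$. If some component is small, then the probability in Lemma \ref{l:holder} is at most $1.3^{2/3}\cdot0.1^{1/3}<1$. Otherwise $a=1,2$ or $3$, and there are at least $1,2$ or $2$ intermediate components respectively. By Lemma \ref{l:e62}(i), root elements contribute less than $0.08$, $0.13$ or $0.37$ to the first sum in Lemma \ref{l:holder}. The other elements contribute at most $0.38^{a/6}$, which is less than $0.86$, $0.73$ or $0.62$. In each case the total is less than $1$.
\end{proof}

\section{Constructing regular orbits}\label{s:con}

We use the notation of Section \ref{ss:27}. For a weight $\mu$, let $P_\mu$ be the parabolic subgroup of $\Gamma$ corresponding to the roots $\alpha$ with $(\alpha,\mu)\geqs0$. For a Levi subsystem $\Psi$, let $\Gamma_\Psi$ be the corresponding Levi subgroup. Both contain the diagonal torus and the field automorphisms, which act on coordinates.

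Call a finite set $S$ of weights \emph{balanced} if it satisfies a linear relation with all coefficients positive. In any weight module, group the weight spaces according to the cosets of $\mathbb Z\Psi$. This splits each vector into its \emph{$\Psi$-components}. An extremal weight $\mu$ is \emph{isolated} in $v$ if some $\Psi$-component of $v$ is a nonzero vector of weight $\mu$.

\begin{lem}\label{l:levi}
Let $g\in\Gamma_\Psi$.
\begin{itemize}
\item[\rm (i)] If $g$ fixes $v$, then it fixes each $\Psi$-component of $v$. If $g$ stabilises $\la v\ra$, then $g\in P_\mu$ for every weight $\mu$ isolated in $v$.
\item[\rm (ii)] If $S$ is balanced and $g\in P_\mu$ for all $\mu\in S$, then $g\in\Gamma_{\Psi\cap S^\perp}$.
\end{itemize}
\end{lem}

\begin{proof}
The summands are $\Gamma_\Psi$-invariant, which gives (i). In the algebraic group, the intersection of a Levi subgroup and parabolic subgroups with a common maximal torus is generated by that torus and their common root subgroups. A root which is nonnegative on a balanced set is orthogonal to it, so (ii) follows.
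\end{proof}

\subsection{The groups with socle $E_6(q)$}

An \emph{object} of a given type is a point in the corresponding action of $\Gamma$. Objects of types $P_1$, $P_3$ and $P_4$ are subspaces of $J$ of dimension $1$, $2$ and $3$ whose nonzero vectors have rank $1$. Objects of types $P_6$ and $P_5$ are such subspaces of $J^*$, of dimension $1$ and $2$. Objects of type $P_2$ are root subgroups. Objects of type $\sF$ are lines spanned by vectors of rank $3$. Their $G_0$-orbits are distinguished by the value of $\Delta$ modulo cubes, so whenever we use one we will allow every nonzero value of $\Delta$. The symbol $\pi$ stands for either $P_1$ or $P_6$, independently at each occurrence.

We write $\Psi+(Y_1,\ldots,Y_k)\to\Psi'$ if there are objects of types $Y_i$ whose joint stabiliser in $\Gamma_\Psi$ lies in a Weyl group conjugate of $\Gamma_{\Psi'}$. We omit $\Psi$ when $\Gamma_\Psi=\Gamma$, and we write $\to1$ if the stabiliser acts trivially on $G_0$. These statements can be composed. There is a graph automorphism acting as $-1$ on weights, which preserves each $\Gamma_\Psi$. So each statement has a \emph{dual}, in which $P_1,P_3$ are interchanged with $P_6,P_5$.

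Regard $V\oplus V$ as $V\otimes\F^2$. The linear part of an element of $\Gamma_{A_3}$ or $\Gamma_{A_2A_1}$ is given by a triple
\[
(h,k,\lambda)\in{\rm GL}(V)\times{\rm GL}_2(q)\times\F^\times,\qquad\lambda^2=\det h\det k,
\]
which acts as $h\otimes k$ on $V\otimes\F^2$ and as $\lambda$ times the natural action of $h$ on $\Lambda^2V^*$. The triple $(th,t^{-1}k,t^2\lambda)$ gives the same element, and we call this \emph{rescaling}. For $A_2A_1$, the matrix $h$ has diagonal blocks of sizes $3,1,1,1$. For $A_3$, it has blocks of sizes $4,1,1$ and $k$ is diagonal. When $h={\rm diag}(t_i)$ and $k={\rm diag}(k_1,k_2)$, the eigenvalues on $a_i$, $b_i$ and $c_{ij}$ are $t_ik_1$, $t_ik_2$ and $\lambda/(t_it_j)$.

Let $U$ be the unipotent radical of $P_{-\delta}$, and write $X_\alpha$ for a root subgroup. The group $U$ acts regularly on its orbit through $X_\delta$, and $U/X_{-\delta}\cong\Lambda^3V^*$. Here $\beta_{ijk}$ corresponds to $f_{ijk}=f_i\wedge f_j\wedge f_k$, and $\Gamma_{A_3}$ acts as $\lambda/k_1$ times the natural action of $h$. For $\psi\in\Lambda^3V^*$, choose a product $u$ of root elements mapping to $\psi$ and put $X(\psi)=uX_\delta u^{-1}$. An element of $\Gamma_{A_3}$ normalising $X(\psi)$ commutes with $u$, and so it fixes $\psi$.

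Fix $\zeta\ne1$ with $\F=\mathbb F_p(\zeta)$, and for $\eta\in\F$ put
\begin{align*}
z_1&=c_{56}+a_1+b_2+a_4+c_{15}+c_{26}+c_{46}+\zeta c_{45},\\
z_2&=a_5+b_6+c_{56}+a_1+b_2+c_{15}+c_{26}+c_{13}+c_{24}+\zeta c_{12}+\eta c_{34},\\
\psi_0&=f_{156}+f_{234}+f_{125}+f_{245}+f_{345}+f_{136}+f_{246}+\zeta f_{346}.
\end{align*}
Also put $s(t)=({\rm diag}(t,1,1,t,1,1),1,t)$.

\begin{lem}\label{l:last}
The following hold:
\begin{itemize}
\item[\rm (i)] $z_1$ has trivial stabiliser in $\Gamma_{A_2A_1}$, and $A_2A_1+(\pi)\to1$.
\item[\rm (ii)] $z_2$ has trivial stabiliser in $\Gamma_{A_3}$, and $A_3+(\sF)\to1$.
\item[\rm (iii)] Modulo scalars, the stabiliser of $X(\psi_0)$ in $\Gamma_{A_3}$ is $\{s(t):t\in\F^\times\}$. Moreover, $A_2+(P_2)\to1$.
\end{itemize}
\end{lem}

\begin{proof}
In each part, let $g$ lie in the stabiliser and apply Lemma \ref{l:levi}(i).

(i) The components $c_{15}$, $c_{26}$ and $a_1+b_2$ show that $h$ stabilises $\la f_1\ra$, $\la f_2\ra$ and $\la e_1,e_2\ra$. So $h$ is diagonal, and then so is $k$. We get
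\[
t_1k_1=t_2k_2=t_4k_1=1,\qquad\lambda=t_5t_6=t_1t_5=t_2t_6=t_4t_6 .
\]
Thus $t_1=t_2=t_4=t_5=t_6$, and we rescale so that these equal $1$. Then $k=1$ and $\lambda=1$, and the determinant condition gives $t_3=1$. The field automorphism fixes $\zeta$, so $g=1$. For the second assertion, use a rank $1$ vector congruent to $z_1$ modulo $J_{10}$, and duality.

(ii) Here $e_1,e_2,f_1,f_2$ are eigenvectors, so $h$ also stabilises $\la e_3,e_4\ra$. The first seven terms of $z_2$ give $t_1=t_5$, $t_2=t_6$ and $\lambda=t_5t_6=t_1t_5$. After rescaling, we have $t_1=t_2=t_5=t_6=\lambda=1$ and $k=1$. The remaining terms show that $f_3$, $f_4$ and $\zeta$ are fixed, so $g=1$. Finally, $\Delta(z_2)$ is an affine function of $\eta$ with slope $\pm(\zeta-1)$, so it takes every value.

(iii) The first two terms of $\psi_0$ show that $g$ stabilises $\la f_1\ra$ and $\la f_2,f_3,f_4\ra$. The other two components show that it stabilises the spans of
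\[
f_1\wedge f_2+(f_2+f_3)\wedge f_4,\qquad f_1\wedge f_3+(f_2+\zeta f_3)\wedge f_4 .
\]
So it stabilises $\la f_2\ra$, $\la f_3\ra$ and two distinct planes through $f_4$. Thus $h$ is diagonal, and $t_it_jt_m=\lambda/k_1$ for each of the first seven terms $f_{ijm}$ of $\psi_0$. These equations give $t_2=t_3=t_5=t_6$. After rescaling and multiplying $g$ by a scalar, we may take $t_2=k_1=1$. Then $t_1=t_4=\lambda$ and $k_2=1$. The last term shows that $\zeta$ is fixed, so $g=s(\lambda)$. Conversely, $s(t)$ centralises every root subgroup involved in $X(\psi_0)$.

For the last assertion, take the copy of $A_2$ acting on $e_2,e_3,e_4$ and the object $X(\psi_0+f_{256})$. The new term is a separate component, and $s(t)$ multiplies it by $t$.
\end{proof}

\begin{lem}\label{l:d4}
If $Y\in\{\sF,P_3,P_4,P_5\}$, then there is an object of type $Y$ whose stabiliser in $\Gamma_{D_4}$ lies in $\Gamma_{A_2}$.
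\end{lem}

\begin{proof}
For $\sF$ take $m_{12}+m_{23}+\eta m_{31}$, in which all three weights are isolated. For $P_4$ take the space $W_3$ of $3\times3$ matrices with three equal rows. The weights in its Pl\"ucker vector have the form $\rho_i+\rho_j+\rho_k$, and the three weights $3\rho_i$ are isolated. For $P_3$ take the subspace $W_2\subset W_3$ of matrices with row sum zero. The weights have the form $\rho_i+\rho_j-\rho_k'$, and the six weights $2\rho_i-\rho_k'$ with $i\ne k$ are isolated. In each case, isolation is checked by pairing with the $\bar m_{kk}$.

Each of these sets of isolated weights is balanced, and together with the $\bar m_{kk}$ it spans the orthogonal complement of $A_2$. Now apply Lemma \ref{l:levi}. The case $P_5$ is dual to $P_3$.
\end{proof}

Put $\beta=\beta_{456}$, $\beta'=\beta_{234}$ and $u_0=x_{-\delta}(1)x_\beta(1)x_{\beta'}(1)$. Let $R$ be the stabiliser in $\Gamma_{D_4}$ of the root subgroup $u_0X_\delta u_0^{-1}$. Set
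\begin{align*}
z_3&=c_{56}+a_4+b_2+\zeta b_4+c_{15}+c_{26},\\
z_4&=b_5+b_6+c_{56}+b_1+c_{15}+c_{26}+c_{13}+\zeta c_{24}.
\end{align*}

\begin{lem}\label{l:R}
We have $R\leqs\Gamma_{A_3}$, and each of $z_3$, $z_4$ has trivial stabiliser in $R$. There is also an object of type $P_2$ whose stabiliser in $R$ consists of scalars.
\end{lem}

\begin{proof}
In the Lie algebra, $u_0$ maps a root vector for $\delta$ to a vector with weights
\[
\pm\delta,\quad 0,\quad\beta,\quad\beta',\quad\delta+\beta,\quad\delta+\beta',\quad\delta+\beta+\beta'.
\]
The inner products of $\delta$, $\beta$, $\beta'$ with $(\bar a_5,\bar b_6)$ are $(1,-1)$, $(-1,0)$, $(0,1)$. So $\pm\delta$ are isolated and $R\leqs\Gamma_{A_3}$.

Hence any $g\in R$ commutes with $u_0$ and fixes both $f_{456}$ and $f_{234}$. It therefore commutes with $x_\beta(1)$ and $x_{\beta'}(1)$, and so with $x_{-\delta}(1)$. Thus $k$ is scalar, and we rescale so that $k=1$. Note that $h$ stabilises $\la f_4\ra$ and $\la e_1\ra$.

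If $g$ fixes $z_3$, then it fixes $e_4$ and $e_2+\zeta e_4$, and stabilises $\la f_1\ra$ and $\la f_2\ra$. So $h$ is diagonal, with $t_2=t_4=1$ and $\lambda=t_5t_6=t_1t_5=t_2t_6=t_2t_3t_4$. This gives $t_5=1$ and $t_1=t_3=t_6=\lambda$. Now $\lambda^2=\det h=\lambda^3$, so $\lambda=1$. As $\zeta$ is fixed, $g=1$.

If $g$ fixes $z_4$, then $t_5=t_6=\lambda=1$, and $g$ fixes $e_1$, $f_1$, $f_2$ and $f_4$. It also fixes $f_1\wedge f_3+\zeta f_2\wedge f_4$, so it fixes $\zeta$ and maps $f_3$ into $f_3+\la f_1\ra$. Evaluating at $e_1$ shows that $g=1$.

Finally, interchange the indices $3$ and $4$ in $\psi_0$. By Lemma \ref{l:last}(iii), the stabiliser of the resulting object consists, modulo scalars, of elements with $t_4=t_5=t_6=1$ and $t_1=t_3=\lambda$. Such an element fixes $f_{456}$ only if $\lambda=1$.
\end{proof}

Lemmas \ref{l:last}--\ref{l:R} and their duals show that
\begin{equation}\label{e:d4}
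D_4+(Y,Y')\to1\quad\text{for }Y\in\{\sF,P_2,P_3,P_4,P_5\}\text{ and }Y'\in\{\pi,P_2,\sF\}.
\end{equation}

\begin{lem}\label{l:first}
The following statements and their duals hold:
\begin{itemize}
\item[\rm (i)] $(P_1,P_1,P_1)\to D_4$, \ $(\pi,\pi,\sF)\to D_4$ \ and \ $(\pi,\sF,\sF)\to D_4$;
\item[\rm (ii)] $(P_1,P_1,P_6,P_6)\to A_3$ \ and \ $(P_2,P_2,P_2,P_1)\to A_2$;
\item[\rm (iii)] $(Y_1,Y_2,Y_3,Y_4)\to A_2A_1$ for each quadruple in Table \ref{tab:quad}.
\end{itemize}
\end{lem}

\begin{table}[ht]
{\small
\[
\begin{array}{lll}\hline
Y_1,Y_2,Y_3&\text{weights}&Y_4\text{ and its weight}\\ \hline
P_1,P_1,P_6&(1,0,0),(0,1,0),(0,0,-1)&P_3\ (-1,-1,1);\ \ P_4\ (-1,-1,2)\\
P_1,P_6,P_2&(1,0,0),(0,0,-1),(-1,1,0)&P_2\ (0,-1,1);\ \ P_3\ (-1,-1,1);\ \ P_4\ (-1,-1,2)\\
P_1,P_2,P_2&(1,0,0),(-1,1,0),(0,-1,1)&P_3\ (1,-1,-1);\ \ P_4\ (-1,-1,-1);\ \ P_5\ (0,-1,-1)\\ \hline
\end{array}
\]}
\caption{Balanced quadruples, in the coordinates $\bar c_{45},\bar c_{46},\bar c_{56}$.}\label{tab:quad}
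\end{table}

\begin{proof}
(i) The set $\{\bar a_5,\bar b_6,\bar c_{56}\}$ is balanced, which gives the first statement. Next put $z=a_5+b_6+\eta c_{56}$ with $\eta\neq0$. The plane $\la z,c_{56}\ra$ contains a unique line of rank $2$, and $(a_5+b_6)^\#$ spans $\la c_{56}^*\ra$. Applying the dual argument to $z^\#$ as well, we obtain:
\begin{equation}\label{e:d5}
\text{if $g$ stabilises $\la z\ra$ and one of $\la c_{56}\ra$, $\la c_{56}^*\ra$, then $g\in\Gamma_{D_5}$.}
\end{equation}
The same reasoning applies to $a_5$ in place of $c_{56}$, which gives the second statement.

For the third, put $z'=\eta a_5+b_1+c_{15}$, so $\Delta(z')=\pm\eta$. Its $D_5$-components are $\eta a_5$ and $b_1+c_{15}$, and $(b_1+c_{15})^\#$ spans $\la a_5^*\ra$. Therefore:
\begin{equation}\label{e:d5d4}
\text{if $g\in\Gamma_{D_5}$ stabilises $\la z'\ra$, then $g\in\Gamma_{D_4}$.}
\end{equation}

(ii) The set $\{\bar a_5,\bar b_6,-\bar a_6,-\bar b_5\}$ is balanced, and the roots orthogonal to it form $A_3$. For the second statement, the roots $\gamma_1=-\beta_{146}$, $\gamma_2=\beta_{126}$ and $\gamma_3=\bar a_2-\bar a_4$ sum to zero, and $(\gamma_i,\bar m_{jk})=\delta_{ij}-\delta_{ik}$. So with respect to $\{\gamma_1,\gamma_2,\gamma_3\}^\perp$, the six off-diagonal weights are isolated in the rank $1$ vector $\sum_{j,k}m_{jk}$. They are balanced and span the orthogonal complement of $A_2$.

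(iii) Each quadruple of weights in Table \ref{tab:quad} is balanced and spans $\la\bar c_{45},\bar c_{46},\bar c_{56}\ra$. The roots orthogonal to this space form $A_2A_1$. To identify the types, note that $(1,-1,-1)=\bar a_6+\bar b_6$, and that $(-1,-1,2)$ is a sum of two roots with inner product $1$.
\end{proof}

\begin{prop}\label{p:e6}
Let $G_0=E_6(q)$ and let $\tau$ be a $5$-tuple from $\mathcal M_G$. If some component is not minuscule and $\tau\ne(P_1,P_1,P_6,P_6,P_2)$, then $\tau$ is regular.
\end{prop}

\begin{proof}
Let $a\leqs4$ be the number of minuscule components. By Proposition \ref{p:reduce}, we may assume that $a\geqs1$, that no component is small, and that at most one is intermediate. We may also assume that none is intermediate if $a=1$.

\vs

\noindent\textbf{Case 1.} \emph{$\sF$ occurs in $\tau$.} If $\tau=(P_1,P_1,P_6,P_6,\sF)$ or $(P_2,P_2,P_2,\pi,\sF)$, apply Lemmas \ref{l:first}(ii) and \ref{l:last}(ii). In every other case, $\tau$ contains a triple from Lemma \ref{l:first}(i), or its dual, such that the other two components are not both minuscule. Then \eqref{e:d4} applies.

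\vs

\noindent\textbf{Case 2.} \emph{Every component is parabolic.} If $P_1$ or $P_6$ occurs three times, apply Lemma \ref{l:first}(i) and \eqref{e:d4}. If $P_2$ occurs three times, then the other two components are $\pi$ and either $\pi$ or $P_2$, and we apply Lemmas \ref{l:first}(ii) and \ref{l:last}. The remaining tuples are
\[
(P_1,P_1,P_6,P_6,Y),\qquad(\pi,P_1,P_6,P_2,Y),\qquad(\pi,\pi,P_2,P_2,Y),
\]
where $Y$ is intermediate, or $Y=P_2$ in the second case. Each consists of a minuscule subgroup and a quadruple from Table \ref{tab:quad} or its dual. So Lemmas \ref{l:first}(iii) and \ref{l:last}(i) apply.
\end{proof}

\subsection{The groups with socle $E_7(q)$}

In this subsection, the types $P_i$ refer to $E_7$. Fix an object $\infty$ of type $P_7$. Its stabiliser in ${\rm Aut}(G_0)$ is the affine group $J{:}\Gamma$, and the objects opposite to $\infty$ are the points of $J$.

The intersection of $J{:}\Gamma$ with the opposite standard parabolic subgroup of type $P_i$ is the stabiliser of a subspace $W$ of $J$, namely the part of $J$ lying in its Levi factor. So we can specify an object of type $P_i$ by a coset $v+W$, where $W$ is any $\Gamma$-conjugate of the following:
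\[
\begin{array}{l|ccccccc}
\text{type}&P_1&P_2&P_3&P_4&P_5&P_6&P_7\\ \hline
W&J_{10}&\la a_1,\ldots,a_6\ra&W_5&W_3&W_2&\la c_{56}\ra&0
\end{array}
\]
Here $W_2$ and $W_3$ are as in the proof of Lemma \ref{l:d4}. The $5$-space $W_5$ is the intersection of the $Q_\xi$, as $\xi$ runs over the nonzero vectors of the $2$-space in $J^*$ used there for the dual case. It has the same stabiliser as that $2$-space.

An object of type $\sN$ is an unordered pair of opposite objects of type $P_7$, which are either defined over $\F$ or conjugate over $\mathbb F_{q^2}$. Each kind forms a single $G_0$-orbit, since the stabiliser in $\bar G$ contains a maximal torus. If $v,w\in J$ and $w$ has rank $3$, then $\{v+\theta w,v+\theta'w\}$ is such a pair, where $\{\theta,\theta'\}$ is $\{0,1\}$ or a conjugate pair in $\mathbb F_{q^2}\setminus\F$. Its stabiliser in $J{:}\Gamma$ stabilises the coset $v+\la w\ra$. It is therefore enough to represent $\sN$ by a coset of this form.

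We use the arrow notation as before, except that the starting group is now $J{:}\Gamma$ and $\to1$ means that the stabiliser is trivial. We take $\eta=1$ in $z$ and $z'$.

\begin{lem}\label{l:e7last}
If $Y$ is intermediate or $Y=\sN$, then $D_4+(Y)\to1$. Also $A_2+(P_1)\to1$ and $A_2+(P_7)\to1$.
\end{lem}

\begin{proof}
For $P_3$, $P_4$ and $P_5$, take $z_1+W$ with $W=W_5$, $W_3$ or $W_2$. Its stabiliser in $\Gamma_{D_4}$ lies in $\Gamma_{A_2}$ by Lemma \ref{l:d4}. Let $J'$ be spanned by $c_{56}$ and the basis vectors of $J_{16}$ other than $b_4$. Then $J'$ is $\Gamma_{A_2}$-invariant and contains $z_1$. We have $W_3\cap J'=0$, since the second row of $(m_{ij})$ is missing from $J'$. Also $W_5$ lies in some $Q_\xi$ with $\xi(c_{56})\ne0$, and this is a complement to $\la c_{56}\ra\oplus J_{16}$. So in each case $z_1$ is the only point of $z_1+W$ in $J'$, and Lemma \ref{l:last}(i) applies.

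For $P_2$, take $z_4+W$ with $W=u_0\la a_1,\ldots,a_6\ra$. The stabiliser of $W$ in $\Gamma_{D_4}$ is $R$. The span of the $b_i$ and $c_{ij}$ is an $R$-invariant complement to $W$ containing $z_4$, so Lemma \ref{l:R} applies.

For $P_6$ and $\sN$, take $v+\la w\ra$ with $v=m_{12}+m_{23}+m_{31}$. For $P_6$, let $w$ have rank $1$ and be congruent to $z_1$ modulo $J_{10}$. For $\sN$, let $w=z_2$, chosen to have rank $3$. Then $v$ is the only point of the coset with zero coefficient of $c_{56}$. So any $g\in\Gamma_{D_4}$ stabilising the coset fixes $v$, and hence lies in $\Gamma_{A_2}$. As $g$ stabilises $\la w\ra$, it is a scalar by Lemma \ref{l:last}, and thus $g=1$.

For the last two statements, use $z_1+J_{10}$ and $z_1$.
\end{proof}

\begin{lem}\label{l:e7first}
We have $(P_1,P_1,P_1)\to A_2$. Moreover, $(Y_1,Y_2,Y_3)\to D_4$ for all $Y_i\in\{P_1,P_7,\sN\}$.
\end{lem}

\begin{proof}
Consider the cosets $m_{12}+Q_{m_{11}^*}$, $m_{23}+Q_{m_{22}^*}$ and $m_{31}+Q_{m_{33}^*}$, and suppose that $v\mapsto gv+t$ stabilises all three. Then $g\in\Gamma_{D_4}$. The first coset shows that $t$ has zero components in $\la m_{11}\ra$ and $O_{13}$, and has component $m_{12}-gm_{12}$ in $O_{12}$. By cyclic symmetry, $t=0$ and $g$ fixes $m_{12}$, $m_{23}$ and $m_{31}$. So $g\in\Gamma_{A_2}$.

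For $(P_7,P_7,P_7)$ we use objects which are not opposite to $\infty$. Let $\omega$ be the weight of $\infty$, and let $\mu_i$ be the root of $E_7$ corresponding to $m_{ii}$. The $\mu_i$ are orthogonal and sum to $2\omega$. So $\omega$ and the three weights $\mu_i-\omega$ are conjugate and sum to zero. The four parabolic subgroups intersect in $\Gamma_{D_4}$, as in Lemma \ref{l:levi}(ii).

Every other triple contains one of the following pairs, and for each of them the stabiliser lies in $\Gamma_{D_5}$.
\begin{itemize}
\item $(P_7,P_1)$: take $0$ and $c_{56}+J_{10}$. The only vector of rank $1$ in this coset is $c_{56}$.
\item $(P_7,\sN)$: take $0$ and $c_{56}+\la z\ra$. Again $c_{56}$ is the only vector of rank $1$ in the coset, and \eqref{e:d5} applies.
\item $(P_1,\sN)$: take $J_{10}$ and $\la z\ra$. They meet only in $0$, and \eqref{e:d5} applies.
\item $(\sN,\sN)$: take $\la z\ra$ and $\la c_{56}+w\ra$, where $\la a_5+b_6,w\ra$ is an anisotropic plane in $J_{10}$. They meet only in $0$. Their span contains a unique line of rank less than $3$, and its image under $\#$ spans $\la c_{56}^*\ra$. So \eqref{e:d5} applies.
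\end{itemize}
For the third object, take $a_5+Q_{a_5^*}$, $z'$ or $\la z'\ra$, according as its type is $P_1$, $P_7$ or $\sN$. The stabiliser then lies in $\Gamma_{D_4}$, by the argument for $(P_7,P_1)$ or by \eqref{e:d5d4}.
\end{proof}

\begin{prop}\label{p:e7}
Let $G_0=E_7(q)$. Then every $5$-tuple $\tau$ from $\mathcal M_G$ which is not listed in Theorem \ref{t:main}(i) is regular.
\end{prop}

\begin{proof}
By Proposition \ref{p:reduce}, we may assume that $P_7$ occurs, that no component is small, and that at most one is intermediate. Use one copy of $P_7$ for $\infty$. If $\tau$ contains an intermediate subgroup, or $\sN$, or three copies of $P_1$, then Lemmas \ref{l:e7last} and \ref{l:e7first} apply. This leaves $\tau=(P_7,P_7,P_7,P_1,P_1)$.

Put $\xi=b_6^*+c_{13}^*+c_{24}^*\pm a_5^*$, with the sign chosen so that $\xi$ has rank $1$. Take the objects $\infty$, $0$, $a_5+Q_{a_5^*}$, $a_6+b_6+Q_\xi$ and
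\[
z_5=b_5+c_{56}+a_1+b_2+c_{15}+c_{26}+\zeta a_5,
\]
and suppose that $g$ fixes all five. Then $g\in\Gamma_\Psi$ with $\Psi=\bar a_5^{\,\perp}$, and $g$ fixes $a_5$. The vector $a_6+b_6$ has rank $1$ and $\xi(a_6+b_6)=1$, so it is the only vector of rank $1$ in its coset. Hence $g$ fixes both $a_6+b_6$ and $\xi$. Taking $\Psi$-components, $g$ fixes $a_6$, $b_6$, $b_6^*$ and $c_{13}^*+c_{24}^*$. In particular, $g\in\Gamma_{D_4}$.

Now $\bar b_5$ is isolated in $z_5$ and $\{\bar a_6,\bar b_5,\bar c_{56}\}$ is balanced, so $g\in\Gamma_{A_3}$. Thus $g$ fixes the first seven terms of $z_2$. As in Lemma \ref{l:last}(ii), we may take $k=1$ and $\lambda=1$, with $h$ fixing $e_1,e_2,e_5,e_6$ and stabilising $\la e_3,e_4\ra$. Since $h$ fixes $c_{13}^*+c_{24}^*=e_1\wedge e_3+e_2\wedge e_4$, we get $h=1$. Finally $\zeta$ is fixed, so $g=1$.
\end{proof}

\section{Non-regular tuples}\label{s:non}

For a parabolic tuple $\tau$, let $\bar X$ be the product of the corresponding five flag varieties of $\bar G$.

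\begin{prop}\label{p:non}
If $\tau$ is as in part (i) or (ii) of Theorem \ref{t:main}, then every point of $\bar X_\sigma$ is fixed by a nontrivial unipotent element of $G_0$.
\end{prop}

\begin{proof}
We work over $\overline{\mathbb F}_q$. The root subgroups of $\bar G$ form a projective variety, so the points fixed by some root subgroup form a closed set. We will show that this set is dense in $\bar X$, and so equals $\bar X$. The connected stabiliser of a point of $\bar X_\sigma$ is then $\sigma$-stable and is not a torus. It therefore contains a nontrivial $\sigma$-fixed unipotent element, as required.

We first claim that any two vectors in $O_{12}$ and any two in $O_{13}$ are all fixed by a root subgroup of ${\rm Spin}_8$. By closedness, we may assume that the first two span a nondegenerate plane. They are then fixed by a subgroup ${\rm SL}_4$, for which $O_{13}$ is the sum of the natural module and its dual. Any two vectors and two covectors of ${\rm SL}_4$ are fixed by a group of transvections, which proves the claim. By triality, it holds for any two of the modules $O_{ij}$.

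In (ii), we may assume by duality that $P_1$ occurs three times. The triple $\la m_{11}\ra$, $\la m_{22}\ra$, $\la m_{33}\ra$ has stabiliser $D_4T_2$ of dimension $78-3\cdot16$, so its orbit is dense. Each of the other two factors has an open cell which is ${\rm Spin}_8$-isomorphic to $O_{12}\oplus O_{13}$. Now apply the claim.

In (i) with $H=P_1$, the triple $\infty$, $0$, $c_{56}+J_{10}$ has a stabiliser of dimension $46=133-2\cdot27-33$, which contains ${\rm Spin}_{10}$. So its orbit is dense. Take two generic points of $J$. Their components in $J_{10}$ span a nondegenerate plane, which we may take to be $\la a_5,b_6\ra$. Since $J_{16}=O_{13}\oplus O_{23}$, the claim applies again.

In (i) with $H=P_7$, take $\infty$, $0$ and three generic points of $J$. The first two of these can be simultaneously diagonalised, so we may assume that they lie in $\la m_{11},m_{22},m_{33}\ra$. The component of the third in $O_{23}$ is fixed by a subgroup ${\rm SL}_4$ of ${\rm Spin}_8$. Its components in $O_{12}$ and $O_{13}$ give two vectors and two covectors, and we conclude as before.
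\end{proof}

\begin{prop}\label{p:torus}
Let $G_0=E_6(q)$ and $\tau=(P_1,P_1,P_6,P_6,P_2)$. Then $\tau$ is regular if and only if $q=2$, or $q=4$ and $G\cap\tilde G=G_0$.
\end{prop}

\begin{proof}
Let $y=(\la a_5\ra,\la b_6\ra,\la a_6^*\ra,\la b_5^*\ra,X(\psi_0))$. By Lemmas \ref{l:first}(ii) and \ref{l:last}(iii), its stabiliser in $\Gamma/\F^\times$ is $\{s(t):t\in\F^\times\}$. This is trivial for $q=2$. Since $s(t)$ multiplies $\Delta$ by $t$, it meets $G_0$ trivially for $q=4$. So $\tau$ is regular in the stated cases.

The same calculation over $\overline{\mathbb F}_q$ shows that the stabiliser of $y$ in $\bar G$ is the torus $S=\{s(t)\}$. Its centraliser $C$ is the Levi subgroup $D_5T_1$ with root system $\bar c_{14}^{\,\perp}$. Let $Y$ be the product of the $C$-orbits of the five coordinates of $y$. The first four are spinor varieties, of dimension $10$. The fifth is the variety of root subgroups of $C$, of dimension $13$. Hence
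\[
\dim(\bar G\times^CY)=32+53=4\cdot16+21=\dim\bar X .
\]
If $g^{-1}y\in Y$, then $gSg^{-1}$ fixes $y$, and so $g\in N_{\bar G}(S)$. Thus the natural map $\bar G\times^CY\to\bar X$ has a finite nonempty fibre over $y$, and it is therefore dominant. Each point in its image is fixed by a conjugate of $S$. By semicontinuity, every point of $\bar X$ has a stabiliser of positive dimension.

By \eqref{e:order}, every point of $\bar X_\sigma$ now has a stabiliser in $\tilde G$ of order at least $q-1$. If $q\notin\{2,4\}$, this exceeds $|\tilde G:G_0|=(3,q-1)$, so the stabiliser meets $G_0$ nontrivially. If $q=4$ and $\tilde G\leqs G$, then it is a nontrivial subgroup of $G$.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Classical groups are covered by Theorem \ref{t:old}. If $G$ is exceptional and has no minuscule maximal subgroup, then $c(H)=5$ for all $H\in\mathcal M_G$, and Proposition \ref{p:reduce} applies. In the remaining cases, combine Propositions \ref{p:e6}, \ref{p:e7}, \ref{p:non} and \ref{p:torus}.
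\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Part (ii) follows from Theorems \ref{t:old} and \ref{t:main}.

For (i), first let $G_0=E_6(q)$ or $E_7(q)$, and let $H$ be a parabolic subgroup of $G_0$ of type $P_1$ or $P_7$ respectively. Its $G$-conjugates have type $P_1$ or $P_6$ in the first case, and type $P_7$ in the second. By Proposition \ref{p:non}, any five of them intersect nontrivially. So $R(G)=6$ by Theorem \ref{t:old}.

Now let $G_0$ be any other exceptional group, and let $H_1,\ldots,H_5$ be core-free subgroups of $G$. We may enlarge each $H_j$ until it is maximal among core-free subgroups, and then it is a maximal subgroup of $G_j=G_0H_j$. Propositions \ref{p:known} and \ref{p:low} give $S_5(G_j,H_j)<1$, so $R(G)\leqs5$ by Lemma \ref{l:holder}. Equality holds for $G_0=E_8(q)$ because $|G:P_8|^4<|G|$.
\end{proof}

\end{document}
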